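# Sharp fragmentation transition of the potential energy shell in the quantum random energy model with correlated energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The potential energy shell consists of the basis states whose diagonal energy lies within the quantum energy uncertainty of a given value. For the quantum random energy model (QREM), its fragmentation scale has been estimated by a one-hop argument that needs independent energies and ignores loops. In this work we determine the transition rigorously and without independence. We treat Gaussian energies with correlation $r^d$ at Hamming distance $d$, a family that runs from the QREM ($r=0$) to mixed $p$-spin glasses of bounded mean interaction order. For $L$ spins and energy density $\varepsilon=O(L^{-1/2})$, a unique giant cluster appears at the transverse field
$$\Gamma_c=\frac{\sqrt{\pi(1-r^2)}}{2L}\exp\Big(\frac{1-r}{1+r}\,\varepsilon^2L\Big).$$
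The connected fraction of the shell has an explicit limit law that depends only on $\Gamma/\Gamma_c$. Its limiting variance peaks at $\Gamma/\Gamma_c=\frac43\ln4$. The proof merges large clusters by detours through spins that were initially held fixed.

## I. Introduction

Many-body localization [1] can be viewed as the localization of one particle on the graph of basis states in Fock space [2]. The site energies on this graph are strongly correlated, because a spin flip changes an extensive energy by an amount of order one. These correlations are central to the localization problem [3,4]. The QREM discards them and gives every basis state an independent Gaussian energy [5].

A geometric approach was proposed in Ref. [6]. One keeps the basis states whose diagonal energies are close to that of the initial state, and asks whether they are connected. Modak, Tiwari and Bera [7] applied this construction to the QREM. Independence makes the shell a site percolation problem, and a tree approximation gave them the crossover scale $\Gamma_c\simeq\sqrt\pi\,e^{\varepsilon^2L}/[2(L-1)]$. A heuristic factor of about $1.72$ was needed to match their numerics.

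Here we prove that the shell has a sharp transition for a whole family of correlated landscapes, with all loops included. The correlation length may be anything from zero to order $L$. At the upper end, neighbouring energies differ by $O(1)$, as in a few-body Hamiltonian, and the threshold falls from order $L^{-1}$ to order $L^{-3/2}$. The scaling function does not change. It also explains why a multiplicative factor is needed in Ref. [7].

## II. Model and observables

### A. Model: correlated QREM

Label basis states by $x\in\{0,1\}^L$, and let $d(x,y)$ be the Hamming distance. The Hamiltonian is
$$H=\Gamma\sum_{i=1}^L\sigma_i^x+\operatorname{diag}\{E_x\},\qquad E_x=\sqrt{L/2}\;\xi(x),\tag{1}$$
where $\xi$ is a centred Gaussian field with
$$\mathbb E\,\xi(x)\xi(y)=r^{d(x,y)},\qquad 0\le r<1.\tag{2}$$
Equivalently, $\xi=\sum_{I\subset\{1,\dots,L\}}J_I\prod_{i\in I}\sigma_i^z$, with independent Gaussian couplings of variance $(\frac{1-r}2)^{|I|}(\frac{1+r}2)^{L-|I|}$. This is a mixed $p$-spin glass with mean interaction order
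$$\bar p=L(1-r)/2 .$$
The parameter $r$ may depend on $L$. The QREM is the case $r=0$. For fixed $\bar p$, the weights of the interaction orders tend to a Poisson distribution with mean $\bar p$.

### B. Geometric observable

Every basis state has energy uncertainty $\Gamma\sqrt L$, so the shell at energy density $\varepsilon$ is
$$\mathscr S=\{x:\ |E_x-\varepsilon L|<\Gamma\sqrt L\},\qquad N_{\rm sh}=|\mathscr S|.\tag{3}$$
Clusters are its connected components under single spin flips. We write $\mathcal C_1,\mathcal C_2$ for the two largest, and $\mathcal C(x)$ for the cluster of $x$.

The initial state is drawn uniformly from $\mathscr S$, and $N_{\rm csh}$ is the size of its cluster. Following Ref. [7], we study $N_{\rm csh}/N_{\rm sh}$ and the geometric dimension $D_{\rm geom}=\mathbb E\ln N_{\rm csh}/\ln 2^L$.

### C. Energy shell fragmentation with independent energies

For $r=0$, each state belongs to the shell independently, with probability
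$$p_{\rm sh}=\tfrac12\big[\operatorname{erf}(\varepsilon\sqrt L+\Gamma)-\operatorname{erf}(\varepsilon\sqrt L-\Gamma)\big].$$
The giant cluster of this independent model was established by Bollobás, Kohayakawa and Łuczak [8], and the size of the other clusters was sharpened in Refs. [9,10]. The case $r=0$ of our theorem is therefore essentially known. Other kinds of correlation on the hypercube were studied for fitness landscapes [11] and for the high-dimensional Gaussian free field [12]. We know of no earlier result on the giant cluster of the shell (3) for $r>0$.

Proofs for independent percolation follow Ajtai, Komlós and Szemerédi [13]. They open a few extra sites independently and take a union bound over all ways of splitting the large clusters into two groups. This requires doubly exponentially small failure probabilities and an independent source of noise at each site. When $1-r$ is of order $1/L$, that source is missing, and we need a different way to merge clusters.

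## III. Results

### A. Limit of $N_{\rm csh}/N_{\rm sh}$

Let $\theta(c)$ be the largest solution of $\theta=1-e^{-c\theta}$. It is the survival probability of a branching process with Poisson$(c)$ offspring, and it is positive exactly when $c>1$. Put
$$\Gamma_c=\frac{\sqrt{\pi(1-r^2)}}{2L}\exp\Big(\frac{1-r}{1+r}\,\varepsilon^2L\Big).\tag{4}$$

**Theorem.** *Let $L\to\infty$ with $\bar p\ge p_0>0$, with $\varepsilon^2L$ bounded, and with $\Gamma/\Gamma_c\to c\in(0,\infty)$. Then, in probability,*
$$\frac{|\mathcal C_1|}{N_{\rm sh}}\to\theta(c),\qquad \frac{|\mathcal C_2|}{N_{\rm sh}}\to0 .$$

For fixed $\bar p$, Eq. (4) becomes $\Gamma_c\simeq\sqrt{\pi\bar p}\,L^{-3/2}$.

### B. Fluctuations and geometric dimension

**Corollary.** *Under the same assumptions, $N_{\rm csh}/N_{\rm sh}$ converges in law to a variable equal to $\theta=\theta(c)$ with probability $\theta$, and to $0$ otherwise. Moreover,*
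$$\mathbb E\frac{N_{\rm csh}}{N_{\rm sh}}\to\theta^2,\qquad \operatorname{var}\frac{N_{\rm csh}}{N_{\rm sh}}\to\theta^3(1-\theta),\qquad D_{\rm geom}\to\theta.\tag{5}$$

The limiting variance is largest at $\theta=3/4$, that is, at
$$c_*=\tfrac43\ln4=1.848\ldots$$
Reference [7] locates the crossover by the maximum of this variance. Equation (5) shows that this maximum lies a constant factor above the threshold, even as $L\to\infty$. The value $c_*$ is the asymptotic counterpart of the factor $1.72$ used there at finite size.

### C. Finite energy density

At fixed $r$, Eq. (4) has a minimum at
$$L^*=\frac{1+r}{(1-r)\,\varepsilon^2}.$$
The theorem covers this scale as $\varepsilon\to0$. The turnaround found in Ref. [7] thus persists with correlations and moves to larger sizes.

For $r=0$, the law of $\mathscr S$ depends only on $p_{\rm sh}$. The theorem and corollary then hold for every $\varepsilon$ and $\Gamma$ with $Lp_{\rm sh}\to c$. At fixed $\varepsilon\ne0$, the expansion of the error function turns this condition into
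$$\Gamma=|\varepsilon|\sqrt L-\sqrt{\ln L}+\frac{\ln\ln L+\ln(4\pi c^2)+o(1)}{4\sqrt{\ln L}} .$$

## IV. Correlated site-percolation picture

The proof has three stages. Locally, the shell is a Poisson branching tree. Almost every state whose local tree survives lies in an exponentially large cluster. Finally, almost all such states are connected to each other.

Set
$$h=\varepsilon\sqrt{2L},\qquad w=\sqrt2\,\Gamma,\qquad \gamma=\sqrt{1-r^2},\qquad b=\frac{h\gamma}{1+r}.$$
Then $\mathscr S=\{x:|\xi(x)-h|<w\}$, and the assumptions read
$$|h|\le h_0,\qquad 1-r\ge \frac{2p_0}L,\qquad L\,\frac{2w}{\gamma}\,\frac{e^{-b^2/2}}{\sqrt{2\pi}}\to c.\tag{6}$$
A subcube of dimension $(1-\delta)L$ satisfies the same assumptions with $c$ replaced by $(1-\delta)c$.

Below, $C$ denotes constants that depend only on $p_0,h_0,c$ and on parameters already fixed. We take $L$ large and omit integer parts. From Eq. (6), $w\asymp\gamma/L$ and
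$$1-r^{2j}\ge\frac{\gamma^2j}{1+\gamma^2j}\ge\frac{j}{CL}\qquad(1\le j\le L).\tag{7}$$
Summing the two-point Gaussian densities with this bound gives, for every subcube $Q$ of dimension at least $L/2$,
$$\mathbb E|\mathscr S\cap Q|\asymp w|Q|,\qquad \mathbb E|\mathscr S\cap Q|^2\le C\,(\mathbb E|\mathscr S\cap Q|)^2.\tag{8}$$

### A. Markov property

Write $x\oplus i$ for $x$ with spin $i$ flipped. A *geodesic* is a path that flips no spin twice. The *free* directions of a subcube are those that vary in it.

As a vector in Gaussian Hilbert space, $\xi(x)=\bigotimes_i\phi(x_i)$, where $\phi(0),\phi(1)$ are unit vectors with inner product $r$. We use three consequences. Markov properties of related fields are studied in Ref. [14].

**(M1)** For a subcube $Q$ and a direction $i$ not free in it, define $\zeta_i$ by
$$\xi(x\oplus i)=r\xi(x)+\gamma\zeta_i(x),\qquad x\in Q.$$
Comparing covariances shows that $\xi|_Q$ and the fields $\zeta_i$ are independent and identically distributed. In particular, along a geodesic the *innovations* $[\xi(x_j)-r\xi(x_{j-1})]/\gamma$ are independent standard Gaussians, independent of $\xi(x_0)$.

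**(M2)** Let $I$ be a set of $j\ge1$ directions, and let $i\notin I$. Suppose that each vertex of a set $Y$ differs from $x$ in direction $i$ or in all directions of $I$. Then
$$\mathbb P(x\in\mathscr S\mid\xi|_Y)\le C/\sqrt{Lj}.$$
To see this, project the factor $i$ of $\xi(x)$ orthogonally to the opposite value of that spin. Do the same for the joint factor $I$. The resulting vector is orthogonal to $\xi|_Y$ and shows that the conditional variance is at least $\gamma^2(1-r^{2j})$. Now apply Eq. (7).

**(M3)** Take two geodesics of length at most $k$ whose starting points are at distance $d\ge2k$. Any linear combinations of $\xi$ along the two have correlation at most $r^{d-2k}$ in absolute value. Indeed, there are at least $d-2k$ directions in which both geodesics are constant and take opposite values, and these factor out.

### B. Local structure

We explore the shell as follows. Reveal $\xi$ on a subcube $Q_0$, choose roots in $\mathscr S\cap Q_0$, and declare the free directions of $Q_0$ *used*.

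To *scan* a vertex $v$, test whether $v\oplus i\in\mathscr S$ for each unused $i$ in turn, stopping after $K$ hits. Each hit becomes a child of $v$, and its direction becomes used. No vertex is scanned twice. Since all edges have different directions, distances in each discovered tree are Hamming distances.

**Lemma 1.** *Let $U$ be the set of used directions, and let $v_1,\dots,v_t$ be the vertices scanned before $v$. Put $\ell=\sum_s[L\,d(v,v_s)]^{-1/2}$. Given the history, the number of children of $v$ is within total variation distance $C(\ell+|U|/L)+o(1)$ of $\min(K,{\rm Poisson}(c))$.*

*Proof.* Condition also on $\xi$ in the subcube generated by $Q_0$ and $U$. It contains all the vertices found so far. For $i\notin U$, a hit at $v_s$ means that $\zeta_i(v_s)$ lies in a known interval of length $2w/\gamma$, centred at $b+O(1/L)$. The history says only that $\zeta_i$ missed some of these intervals. By (M1), different $i$ remain independent.

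Without conditioning on the misses, a hit at $v$ has probability $(c+o(1))/L$. By Eq. (7), the probability of some earlier hit is at most $C\ell$, whether or not $\zeta_i(v)$ is given. The conditional probability of a hit at $v$ is therefore $(c/L)(1+O(\ell)+o(1))$ when $\ell$ is small. Poisson approximation finishes the proof. ∎

Let $N_{\ge D}$ count the shell vertices in clusters of size at least $D$. Let $\theta_D$ be the probability that the Poisson$(c)$ branching tree has at least $D$ vertices, so that $\theta_D\downarrow\theta(c)$.

**Lemma 2.** *For fixed $D$, $\ \mathbb E|N_{\ge D}-\theta_DN_{\rm sh}|=o(\mathbb EN_{\rm sh})$.*

*Proof.* Explore from a single root $x$, with $K=D$, until $D$ vertices are found or the exploration dies. By Lemma 1, the first outcome has probability $\theta_D+o(1)$.

If the exploration dies without finding all of $\mathcal C(x)$, some $v\oplus i\in\mathscr S$ lies outside the tree. Here $v$ is in the tree, and $i$ is the direction of a tree edge not incident to $v$. Apply (M2), taking for $I$ the first direction on the path from $v$ to that edge. For a given tree, the probability is $O(L^{-1/2})$. By (M1), the expected number of trees in $\mathscr S$ rooted at $x$, with distinct directions and fewer than $D$ vertices, is bounded. Hence
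$$\mathbb P(|\mathcal C(x)|<D\mid x\in\mathscr S)=1-\theta_D+o(1).$$

Now let $Q_0$ have dimension $\ln^2L$. Put $n_0=|\mathscr S\cap Q_0|$, and let $f$ be the fraction of these vertices whose clusters have size below $D$. Explore from two distinct roots in $Q_0$, one after the other. Lemma 1 shows that, given $\xi|_{Q_0}$, both clusters have size below $D$ with probability at most $(1-\theta_D)^2+o(1)$.

Under the law biased by $n_0$, we therefore have
$$\mathbb E^*f=1-\theta_D+o(1),\qquad \mathbb E^*f^2\le(1-\theta_D)^2+o(1)+1/\mathbb En_0 .$$
Since $\mathbb En_0\to\infty$, this gives $\mathbb E^*|f-1+\theta_D|\to0$. Summing over the translates of $Q_0$ proves the claim. ∎

**Lemma 3.** *For $c>1$ and $\alpha>0$, there is $\kappa>0$ such that*
$$\mathbb P(|\mathcal C(x)|\ge e^{\kappa L}\mid x\in\mathscr S)\ge\theta(c)-\alpha .$$

The proof is in Appendix A. Together with Lemma 2, it shows that for every $\alpha>0$ and all sufficiently small $\kappa$,
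$$\mathbb E\big|N_{\ge e^{\kappa L}}-\theta(c)N_{\rm sh}\big|\le\alpha\,\mathbb EN_{\rm sh}.\tag{9}$$

### C. Merging of large clusters

Put $k=\sqrt L\ln L$. The next lemma says that exponentially many small targets are hit about as often as independent ones would be, despite the long-range correlations.

**Lemma 4.** *Fix $\kappa,\alpha,B>0$. Let $\Lambda$ index at least $e^{\kappa L}$ geodesics of length at most $k$, with at most $L^k$ starting at any vertex. For $\lambda\in\Lambda$, let $Z_\lambda$ be a standard Gaussian vector of dimension at most $n\le5$ that is linear in $\xi$ along the geodesic. Let $\|t_\lambda\|\le B$ and $L^{-10}\le\tau\le1$. With probability at least $1-\alpha$,*
$$\#\{\lambda:\|Z_\lambda-t_\lambda\|<\tau\}\ge c_0\tau^n|\Lambda|,$$
*where $c_0>0$ depends only on $\kappa,\alpha,B,p_0$.*

The proof is in Appendix B. Taking $Z_x=\xi(x)$, $t_x=h$ and $\tau=w$ gives, for subcubes of dimension at least $L/2$,
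$$\mathbb P\big(|\mathscr S\cap Q|\ge c_1\,\mathbb E|\mathscr S\cap Q|\big)\ge1-\alpha,\qquad c_1=c_1(\alpha)\in(0,1].\tag{10}$$

A *link* in $Q$ is a pair of vertices of $\mathscr S\cap Q$, at distance at most $k$, that satisfies the following condition. Along the geodesic that flips the spins in increasing order, the squared innovations sum to at most $k\ln^2L$. The geodesic itself need not lie in the shell.

**Lemma 5.** *Fix $\kappa,\delta>0$. Let $Q\subset Q'$ be subcubes, and let $A$ be a set of $\delta L$ directions not free in $Q'$. Condition on $\xi|_{Q'}$, and let $\Lambda$ be any set of at least $e^{\kappa L}$ links in $Q$. With probability at least $1-e^{-2L}$, the ends of some link in $\Lambda$ are joined in $\mathscr S$, inside the subcube generated by $Q$ and $A$.*

The proof is in Appendix C. The failure probability is only singly exponential, so we apply the lemma in a bounded number of contraction rounds, as in Borůvka's spanning-tree algorithm.

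**Lemma 6.** *Fix $\kappa,\delta>0$, and let $Q$ have dimension between $L/2$ and $(1-\delta)L$. Let $W$ be the union of the clusters of $\mathscr S\cap Q$ with at least $e^{\kappa L}$ vertices. With probability $1-o(1)$, all but $3L^{-3}|Q|$ vertices of $W$ lie in one cluster of $\mathscr S$.*

*Proof.* **Many links cross every large cut.** Put $\nu=L^{-3}|Q|$. McDiarmid's inequality [15] states that a $1$-Lipschitz function on a cube of dimension at most $L$ exceeds its mean by $s$ with probability at most $e^{-2s^2/L}$, and likewise falls below it. Apply it to the distance from a set of at least $\nu$ vertices. All but a fraction $o(1)$ of $Q$ lies within distance $k/2$ of that set.

For two disjoint sets of this size, half of $Q$ is thus within $k/2$ of both. There are therefore at least $|Q|L^{-k}/2$ pairs, one vertex from each set, at distance at most $k$.

The expected number of pairs in $Q$ that violate the innovation bound is at most
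$$|Q|\,L^k\,2^{k/2}e^{-k\ln^2L/4}=o(|Q|L^{-k}).$$
So, with probability $1-o(1)$, every partition of $W$ into two parts of size at least $\nu$ is crossed by at least $|Q|L^{-k}/4$ links.

**A highly connected core.** Form the multigraph whose nodes are the clusters in $W$ and whose edges are the links between them. It has at most $|Q|e^{-\kappa L}$ nodes. Put $M=e^{\kappa L/4}$.

Whenever a component has a cut with fewer than $M^2$ edges, delete those edges. Each deletion increases the number of components. Hence at most $|Q|e^{-\kappa L/2}=o(|Q|L^{-k})$ edges are deleted in total.

The resulting components cannot be grouped into two parts that each contain $\nu$ vertices of $W$. Thus one component contains all but $3\nu$ vertices of $W$, and each of its cuts has at least $M^2$ edges. It remains to connect its nodes in $\mathscr S$.

**Contraction.** Split $\delta L$ non-free directions into $\lceil5/\kappa\rceil$ equal sets, one for each round. In a round, we list sets of at least $M$ links, called *tests*, as follows.

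1. While two nodes are joined by at least $M$ links, list these links as a test and contract the two nodes.
2. Suppose that more than one node remains. Each node has at least $M^2$ outgoing links, and fewer than $M$ go to any one neighbour. Divide its neighbours into at least $M/3$ disjoint bundles, each receiving at least $M$ links. List the links to each bundle as a test.

There are at most $2\cdot4^L$ tests, all determined by the previous rounds. By Lemma 5, with probability $1-o(1)$ every test contains a link whose ends become joined in $\mathscr S$.

On that event, the contractions in step 1 are real connections, and each remaining node is joined to at least $M/3$ others. Contract these as well. Either one node is left, or the number of nodes has fallen by a factor of at least $M/3$. Contraction preserves the lower bound on cuts. Since $(M/3)^{\lceil5/\kappa\rceil}>2^L$, one node remains after the last round. ∎

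### D. Proof of the theorem

Write $\bar N=\mathbb EN_{\rm sh}$. Since $|\mathcal C_1|+|\mathcal C_2|\le N_{\ge D}+2D$, Lemma 2 with $D\to\infty$ gives
$$\mathbb E\big(|\mathcal C_1|+|\mathcal C_2|-\theta(c)N_{\rm sh}\big)_+=o(\bar N).\tag{11}$$
With Eq. (10), this settles $c\le1$.

Let $c>1$. Choose small $\alpha,\delta>0$ with $c'=(1-2\delta)c>1$, and two disjoint sets $A_1,A_2$ of $\delta L$ spins each. Fixing the spins in $A_1$ defines a *row*. Fixing those in $A_2$ defines a *column*, and fixing both defines a *cell*.

Call a shell vertex *big* if its cluster within its cell has at least $e^{\kappa L}$ vertices. Let $\bar n$ be the expected number of shell vertices in a cell. Choose $\kappa$ so that Eq. (9), applied to a cell, has error at most $\alpha c_1\theta(c')\bar n/2$. By Eq. (10) and Markov's inequality, a cell contains at least $c_1\theta(c')\bar n/2$ big vertices with probability at least $1-2\alpha$.

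The *main cluster* of a row or column is the cluster of $\mathscr S$ that contains the largest number of its big vertices. A big vertex is *exceptional* if it lies outside the main cluster of its row or of its column. By Lemma 6, Eq. (8) and the Cauchy–Schwarz inequality, the expected number of exceptional vertices is $o(\bar N)$.

A uniformly chosen cell therefore contains a non-exceptional big vertex with probability at least $1-3\alpha$. For such a cell, the main clusters of its row and its column coincide.

Call a row *good* if more than half of its cells have this property. Any two good rows have such cells in a common column, so all good rows have the same main cluster. A uniformly chosen row fails to be good with probability at most $6\alpha$. By Eq. (8) and Cauchy–Schwarz, these rows contain at most $C\sqrt\alpha\,\bar N$ shell vertices in expectation, with $C$ independent of $\alpha$ and $\delta$.

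One cluster thus contains all the big vertices, apart from an expected number at most $(C\sqrt\alpha+o(1))\bar N$. Using Eq. (9) in each cell and letting $\alpha,\delta\to0$, we obtain
$$\mathbb E\big(\theta(c)N_{\rm sh}-|\mathcal C_1|\big)_+=o(\bar N).$$
Together with Eqs. (10) and (11), this proves the theorem. ∎

For the corollary, the initial state lies in $\mathcal C_1$ with probability $\theta+o(1)$. When $c>1$, this event gives $N_{\rm csh}/N_{\rm sh}\to\theta$ and, by Eq. (10), $\ln N_{\rm csh}/\ln2^L\to1$. By Lemma 2, the initial state lies in another cluster of size at least $D$ with probability at most $\theta_D-\theta+o(1)$. Outside the giant cluster, $N_{\rm csh}$ is therefore bounded in probability. Bounded convergence gives Eq. (5). ∎

## V. Discussion and outlook

We have shown that the potential energy shell fragments at a sharp threshold throughout the family (2). Correlations change the threshold by up to a factor of order $\sqrt L$, but they leave the limit law of the connected fraction unchanged. The branching criterion of Ref. [7] thus remains exact to leading order far beyond independent energies.

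The result has three limitations. First, it concerns geometry and says nothing about the quantum localization transition. Second, for $r>0$ we require $\varepsilon^2L$ to be bounded. At extensive energies, barriers may make local branching insufficient for a giant cluster. Third, we use the product form of the covariance, so pure $p$-spin models and the XXZ chain are not covered. The Sherrington–Kirkpatrick model is a natural next case.

## Appendix A: Exponential growth of clusters

We prove Lemma 3 by a depth-first search, in the spirit of Ref. [16]. Randomizing its order produces exponentially many paths, and a first-moment bound shows that few of them share an endpoint.

**The search.** Fix a small $\eta>0$. Choose $K_0$ so that $\mathbb P({\rm Bin}(K_0,\theta/2)\le1)<\eta$. Then choose $D$ and $K$ so that a branching process with offspring $\min(K,{\rm Poisson}(c))$ has at least $K_0$ members in generation $D$ with probability at least $\max(\theta-\eta,\theta/2)$.

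A *node* consists of a vertex, its *apex*, together with $K_0$ unscanned descendants $D$ generations below it. To process a node, explore $D$ generations from each of these $K_0$ vertices. The step succeeds if at least two of them acquire $K_0$ descendants in the last generation. The first two are then the apexes of two child nodes. Each step scans a bounded number of vertices.

By Lemma 1, exploring $D$ generations from $x$ yields an initial node with probability at least $\theta-2\eta$. Put it on a stack and run $T=\delta L$ steps. At step $t$, remove and process the top node. On success, push its two children in the order given by an independent fair coin $\omega_t$.

Let $s_t$ be the stack height. Call the run *regular* as long as
$$s_{t'}-s_t\ge(t'-t)/2-\ln^2L\qquad\text{for all }t<t'.$$
Every node on the stack is a child of an ancestor of the top node. In a regular run, the node processed at step $t'$ thus has at least $(t'-t)/4-\ln^2L$ ancestors processed after step $t$. Vertices scanned at these two steps are therefore at distance at least $\max\{1,(t'-t)/4-C\ln^2L\}$.

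In Lemma 1 this gives $\ell\le C\sqrt\delta+o(1)$ and $|U|\le C\delta L$. For small $\delta$, each step of a regular run fails with conditional probability at most $2\eta$.

Dominate the failures by independent Bernoulli$(2\eta)$ variables. Given the initial node, with probability at least $1-4\eta$ the stack never empties, the run stays regular, and at most $3\eta T$ steps fail. Call such a run *good*. By Markov's inequality, with probability at least $(\theta-2\eta)(1-8\eta)$ the field is such that at least $2^{T-1}$ coin strings give good runs.

A good run ends with a node on top of the stack. Its apex, the *endpoint* of the run, is joined to $x$ by a geodesic in $\mathscr S$ of length at most $DT$.

**Geodesics with a common endpoint.** We claim that, for small $\delta$ and with probability $1-o(1)$, any two such geodesics with the same endpoint differ in at most $\eta T$ vertices.

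Let the geodesics be $(y_t)$ and $(y'_t)$, of length $n\le DT$. List their vertices in the order $y_1,y_1',y_2,y_2',\dots$. We bound the expected number of pairs by multiplying conditional probabilities along this list. There are three types of step.

1. The direction is new to both geodesics. There are at most $L$ choices, each with probability at most $C/L$ by (M1). The total weight is at most a constant $C_1\ge1$.
2. The step gives $y'_t=y_t$. Its direction is forced, and its weight is $1$.
3. The step reaches a new vertex $z$, using a direction $i$ already flipped by the other geodesic.

In case 3, consider the directions flipped by the other geodesic but not yet by this one, and let $i$ be the $j$th oldest. Every listed vertex with $i$ flipped has also flipped the $j-1$ older directions, while $z$ has not. If $j=1$, use instead a direction flipped in $z$ but not in the last listed vertex of the other geodesic. Such a direction exists, because $z$ differs from that vertex and is at least as far from $x$.

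By (M2), the conditional probability is at most $C/\sqrt{Lj}$. Summing over $j\le n$, the total weight of a step of type 3 is at most $C\sqrt{D\delta}$.

There are $n$ steps of type 1, and the number of type 3 is $\#\{t:y_t\ne y'_t\}$. The expected number of pairs that violate the claim is thus at most
$$\sum_{n\le DT}3^{2n}C_1^n\,(C\sqrt{D\delta})^{\eta T}.$$
This tends to zero if $\delta$ is small in terms of $D$ and $\eta$.

**Counting endpoints.** Fix an endpoint $y$ and one geodesic $\pi$ in $\mathscr S$ from $x$ to $y$. Consider a good run that ends at $y$.

Processed nodes that are not ancestors of the final node form finite binary trees whose leaves are failures. There are at most $3\eta T$ such trees, containing at most $6\eta T$ nodes. At most $3\eta T$ further steps put the root of one of these trees on top. By the claim, at most $\eta T$ steps put on top an ancestor of the final node, or that node itself, with apex outside $\pi$.

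At every other step, the coin puts on top the child whose apex lies on $\pi$. This child is unique, since the two apexes are equally far from $x$. Given the field, the coin string is therefore determined by the positions and values of at most $10\eta T$ coins. For small $\eta$, this leaves at most $2^{T/2}$ strings.

There are hence at least $2^{T/2-1}$ distinct endpoints, all in $\mathcal C(x)$. Taking $\eta$ small proves Lemma 3. ∎

## Appendix B: Hitting small targets

To prove Lemma 4, we condition on a bounded number of Gaussian modes so that typical pairs decorrelate. The idea is related to correlation rounding [17].

Let $V_\lambda$ be the span of the components of $Z_\lambda$ in Gaussian Hilbert space, and let $\Pi_\lambda$ be the projection onto it.

**Separation.** Choose $\kappa'>0$ so that Hamming balls of radius $\kappa'L$ have at most $e^{\kappa L/4}$ vertices. Call two indices *near* if their geodesics start within this distance. Each index is near at most $e^{\kappa L/2}$ indices.

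By (M3), there is $a_0>0$, depending only on $\kappa$ and $p_0$, with the following property. If $\lambda,\mu$ are not near, then unit vectors in $V_\lambda$ and $V_\mu$ are at distance at least $4a_0$.

Call $\lambda$ *transversal* to a subspace $F$ if every unit vector of $V_\lambda$ is at distance at least $a_0$ from $F$. If $\dim F$ is bounded, only $O(e^{\kappa L/2})$ indices are not transversal. To see this, cover the unit ball of $F$ by boundedly many cells of diameter $a_0$. If two offending unit vectors project into the same cell, they are within $3a_0$ of each other, so their indices are near.

**Decorrelation.** The operator $\bar\Pi=|\Lambda|^{-1}\sum_\lambda\Pi_\lambda$ has trace at most $5$. For small $\eta>0$, let $F$ be the span of its eigenvectors with eigenvalue above $\eta$. Then $\dim F\le5/\eta$. Let $P$ project onto $F^\perp$.

Condition on the variables in $F$. The conditional cross-covariances $\Sigma_{\lambda\mu}$ satisfy
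$$|\Lambda|^{-2}\sum_{\lambda,\mu}\|\Sigma_{\lambda\mu}\|_{\rm HS}^2=\operatorname{tr}(P\bar\Pi P\bar\Pi)\le5\eta.\tag{B1}$$
The conditional means $m_\lambda$ satisfy $\mathbb E\|m_\lambda\|^2\le5$. With probability at least $1-\alpha/2$, the set $\Lambda'$ of indices that are transversal to $F$ and have $\|m_\lambda\|^2\le20/\alpha$ therefore has size at least $|\Lambda|/3$.

For $\lambda\in\Lambda'$, the conditional covariance of $Z_\lambda$ lies between $a_0^2$ and $1$. Its density on the ball of radius $B+1$ is bounded above and below by positive constants independent of $\eta$. In particular, the conditional probability $p_\lambda$ of hitting the target is at least $\tau^n/C$.

**Second moment.** Put
$$X=\sum_{\lambda\in\Lambda'}\frac{\mathbf 1\{\|Z_\lambda-t_\lambda\|<\tau\}}{p_\lambda}.$$
Its conditional mean is $|\Lambda'|$. For a pair $\lambda,\mu\in\Lambda'$, divide the probability that both targets are hit by $p_\lambda p_\mu$. There are three cases.

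1. If $\|\Sigma_{\lambda\mu}\|_{\rm HS}\le\eta^{1/4}$, the ratio is at most $1+o_\eta(1)$, where $o_\eta(1)\to0$ as $\eta\to0$. This follows from continuity of Gaussian densities on compact parameter sets.
2. By Eq. (B1), at most $5\sqrt\eta\,|\Lambda|^2$ pairs remain. If $\mu$ is transversal to $F+V_\lambda$, the density of $Z_\mu$ given $Z_\lambda$ is bounded. The ratio is then at most a constant independent of $\eta$.
3. The other pairs number $O(e^{-\kappa L/2}|\Lambda|^2)$. Each has ratio at most $1/p_\lambda\le CL^{50}$.

The conditional variance of $X$ is thus at most $(o_\eta(1)+C\sqrt\eta+o(1))|\Lambda|^2$. For small $\eta$, Chebyshev's inequality gives $X\ge|\Lambda|/6$ with conditional probability at least $1-\alpha/2$. Since $p_\lambda\ge\tau^n/C$, the lemma follows. ∎

## Appendix C: Detours through fixed spins

We prove Lemma 5 by flipping spins of $A$ at both ends of a link. Each flip perturbs the energies along the geodesic. We keep those links for which the perturbation moves the geodesic towards the shell.

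**The procedure.** The directions of $A$ are tried in order, and each is accepted or discarded. Flipping the accepted directions translates $Q$ to a *current copy*.

Each surviving link $x_0,\dots,x_n$ carries a marker $l$, initially $0$. We maintain the following property: the current copies of $x_l$ and $x_n$ lie in $\mathscr S$, and they are joined in $\mathscr S$ to the original $x_0$ and $x_n$ respectively. We are finished once some link has $n-l\le1$.

For a link with $n-l\ge2$, evaluate $\xi$ in the current copy and set
$$u_j=\xi(x_j)-h\quad(l\le j\le n),\qquad G_j=\frac{u_j-ru_{j-1}}{\gamma^2},\quad a_j=r^{n-j}\quad(l<j\le n).$$
Then $u_n=r^{n-l}u_l+\gamma^2\,a\cdot G$ and $\|a\|\le1/\gamma$. By the definition of a link, initially
$$\|G\|\le C\sqrt{kL}\,\ln L\le L^{4/5}.$$

By (M1), the next direction supplies a field $\zeta$ that is independent of everything revealed so far. Let $z_l=\zeta(x_l)$, and let $z_{l+1},\dots,z_n$ be the innovations of $\zeta$ along the geodesic. These are independent standard Gaussians. After the flip, the new values are
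$$u'_l=ru_l+\gamma(z_l-b),\qquad G'_j=rG_j+z_j-\beta,\qquad \beta=h\,\frac{1-r}{1+r}.\tag{C1}$$

**The target.** Put
$$B_1=2h_0+4,\qquad t=\min(1,B_1/\|G\|),\qquad \rho=r(1-t),$$
$$\vartheta=\frac{\sum_ja_j}{\|a\|^2}=\frac{1+r}{1+r^{n-l}}\in[1,2),\qquad q_j=\beta(\vartheta a_j-1).$$
Then $a\cdot q=0$ and $|q_j|\le h_0(1-r)$. With $\mathbf e_j$ the coordinate vectors, we aim for
$$u^*_l=\rho u_l,\qquad G^*=\rho G+q+\sigma(\mathbf e_{l+1}-a_{l+1}\mathbf e_n).$$
Here $\sigma$ is chosen so that
$$G^*_{l+1}=\operatorname{sgn}(G_{l+1})\,(|\rho G_{l+1}|-1)_+ ,$$
which requires only $|\sigma|\le1+h_0$. Since $a\cdot G^*=\rho\,a\cdot G$, the resulting end value is $u_n^*=\rho u_n$.

By Eq. (C1), the target is reached at
$$z_l^*=b-rtu_l/\gamma,\qquad (z^*_j)_{j>l}=-rtG+\beta\vartheta a+\sigma(\mathbf e_{l+1}-a_{l+1}\mathbf e_n).$$
This vector has bounded norm, because $t\|G\|\le B_1$ and $|\beta|\,\|a\|\le h_0$.

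Put $y=z-z^*$ and $\tau=L^{-10}$. The link *survives* if $\max_j|z_j|\le\ln L$ and the projection of $y$ onto the span of the five vectors
$$\mathbf e_l,\qquad \mathbf e_{l+1},\qquad a,\qquad G^*,\qquad \big((G_j^*)^3\,\mathbf 1\{l+1<j<n\}\big)_j$$
has norm below $\tau$.

Accept the direction if at least a fraction $L^{-51}$ of the current links survive, and then drop the other links. Otherwise discard the direction and keep the previous state.

For a surviving link, $|u'_l|$ and $|u'_n|$ are at most $rw+2\tau$. This is less than $w$, since $(1-r)w\ge L^{-5/2}/C$. The required property is thus preserved. If $G^*_{l+1}=0$, then also $|u'_{l+1}|\le rw+2\tau<w$, and we advance the marker by one. Otherwise
$$|G'_{l+1}|\le|G_{l+1}|-\tfrac12.\tag{C2}$$

**Number of steps.** We show that a link cannot survive $m=L^{19/20}$ accepted directions without finishing. Note that $G'_j=G^*_j+y_j$, with $|y_j|\le2\ln L$.

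First consider the Euclidean norm. We have
$$\|\rho G+q\|\le r(\|G\|-B_1)_++(1-r)h_0\sqrt k,$$
and hence $\|G^*\|\le\max(\|G\|-2,\,C\sqrt k)$. Since $|y\cdot G^*|\le\tau\|G^*\|$, it follows inductively that $\|G'\|^2\le\|G^*\|^2+5k\ln^2L$ and
$$\|G'\|\le\max(\|G\|-1,R),\qquad R=4k\ln^2L .$$
After $L^{4/5}$ steps we therefore have $\|G\|\le R$, $\|G^*\|\le R$ and $t\ge1/R$, and these bounds persist.

Next consider $\Phi=\sum_{l+1<j<n}G_j^4$. For these $j$, convexity gives
$$(G^*_j)^4\le(1-t)G_j^4+h_0^4 .$$
Expand $(G_j^*+y_j)^4$ and sum over $j$. The term linear in $y$ is at most $4\tau R^3$, by the fifth constraint. The higher terms are at most $\sum_j[8(G^*_j)^2y_j^2+3y_j^4]$. Hence
$$\Phi'\le(1-1/R)\,\Phi+CR^2\ln^2L .$$
Advancing the marker only removes terms from $\|G\|$ and $\Phi$. After $R\ln L$ further steps, $\Phi\le CR^3\ln^2L$ from then on. In particular,
$$|G_j|\le L^{2/5}\qquad(l+1<j<n).$$

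By Eq. (C2), the next advance of the marker takes at most $2R+1$ steps, and each later one takes at most $2L^{2/5}+1$. The total number of steps is at most
$$L^{4/5}+R\ln L+2R+1+k(2L^{2/5}+1)<m .$$

**Probability of success.** During the first $m$ acceptances, at least $L^{-51m}e^{\kappa L}\ge e^{\kappa L/2}$ links remain. Apply Lemma 4 to the field $\zeta$. With conditional probability at least $1-\alpha$, a fraction at least $c_0L^{-50}$ of the links satisfies the projection condition.

For each link, the condition $\max_j|z_j|\le\ln L$ fails with probability smaller than any power of $1/L$. By Markov's inequality, it removes a fraction at most $L^{-52}$ of the links, with probability $1-o(1)$. Each direction is therefore accepted with conditional probability at least $1-2\alpha$.

If no link finishes, more than half of the $\delta L$ directions are discarded. This has probability at most
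$$2^{\delta L}(2\alpha)^{\delta L/2},$$
which is below $e^{-2L}$ when $\alpha$ is small in terms of $\delta$. This proves Lemma 5. ∎

## References

1. D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).
2. B. L. Altshuler, Y. Gefen, A. Kamenev and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).
3. S. Roy and D. E. Logan, *Fock-space correlations and the origins of many-body localisation*, arXiv:1911.12370.
4. T. Scoquart, I. V. Gornyi and A. D. Mirlin, *Role of Fock-space correlations in many-body localization*, arXiv:2402.10123.
5. C. R. Laumann, A. Pal and A. Scardicchio, *Many-body mobility edge in a mean-field quantum spin glass*, arXiv:1404.2276.
6. I. Modak, R. Narayanan, F. Evers and S. Bera, *Fock-space fragmentation in quenches of disordered interacting fermions*, arXiv:2510.19510.
7. I. Modak, V. Tiwari and S. Bera, *Finite-size geometric crossover toward fragmentation of the potential energy shell in the quantum random energy model*, arXiv:2610.21631.
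8. B. Bollobás, Y. Kohayakawa and T. Łuczak, *On the evolution of random Boolean functions*, Bolyai Soc. Math. Stud. **3**, 137 (1994).
9. S. Diskin and M. Krivelevich, *Supercritical site percolation on the hypercube: small components are small*, arXiv:2204.05074.
10. S. Diskin, M. Krivelevich and I. Markbreit, *Supercritical site percolation on regular graphs*, arXiv:2603.19038.
11. J. Gravner, D. Pitman and S. Gavrilets, *Percolation on fitness landscapes: effects of correlation, phenotype, and incompatibilities*, arXiv:q-bio/0611074.
12. A. Drewitz and P.-F. Rodriguez, *High-dimensional asymptotics for percolation of Gaussian free field level sets*, arXiv:1310.1041.
13. M. Ajtai, J. Komlós and E. Szemerédi, *Largest random component of a $k$-cube*, Combinatorica **2**, 1 (1982).
14. R. Griffiths, *Gaussian fields on a hypercube from long range random walks*, arXiv:2510.18167.
15. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics (Cambridge University Press, 1989), p. 148.
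16. M. Krivelevich and B. Sudakov, *The phase transition in random graphs: a simple proof*, Random Struct. Algorithms **43**, 131 (2013).
17. B. Barak, P. Raghavendra and D. Steurer, *Rounding semidefinite programming hierarchies via global correlation*, Proc. FOCS (2011), p. 472.
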